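\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{tabularx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{\bf A Simpler $O^*(1.84^k)$ Algorithm for\\ the Multiterminal Cut Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Given an $n$-vertex graph with positive integer edge weights and a
  set of terminals, the \emph{multiterminal cut} problem asks us to
  separate the terminals from one another at a cost of at most $k$.
  Cao, Chen, and Fan [\emph{Inf.\ Process.\ Lett.}\ 114(4):167--173,
  2014] solved it in $1.84^k\cdot n^{O(1)}$ time.  We give a simpler
  proof of their theorem.  Among the isolating cuts, of all terminals,
  that cost one more than the minimum, we pick one with the most
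  vertices.  Its non-terminal vertices may be assumed to go either
  with the terminal or with all of their other neighbors.  The
  resulting algorithm has a single reduction rule, and its branching
  vectors can be read off from the maximality of the chosen cut.  The
  bound $1.36^k\cdot n^{O(1)}$ for three terminals follows as well.
\end{abstract}

\section{Introduction}

A cheapest way of separating two vertices of a graph can be found by
one maximum flow computation \cite{ff}.  The \textsc{multiterminal
  cut} problem, also known as \textsc{edge multiway cut}, asks the
same question for $p$ terminals, every two of which have to be
separated.  Dahlhaus et al.~\cite{dahlhaus} showed that it is NP-hard
already for $p=3$.  They also introduced \emph{isolating cuts}, which
separate one terminal from all the others.  If $h$ is the sum, over
the terminals, of the minimum size of an isolating cut, then the
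optimum lies between $h/2$ and $(1-1/p)h$.  This gives an
approximation ratio of $2-2/p$; methods based on linear programming
have since reached $1.2787$ \cite{bhpz}.

Marx \cite{marx} proved that the problem is fixed-parameter tractable
in the cut size $k$.  Chen, Liu, and Lu \cite{cll} obtained the
running time $4^k\cdot n^{O(1)}$ by branching on the neighbors of a
terminal, and Xiao \cite{xiao} lowered the base to $2$ by measuring
progress with $2k-h$.  Cygan et al.~\cite{cppw} reached the same base
for the vertex version.  For the edge version, Cao, Chen, and Fan
\cite{ccf} went below $2$, and to our knowledge theirs is still the
best bound and its only proof.  More recently, Huynh et
al.~\cite{huynh} found an elementary proof of fixed-parameter
tractability, with running time $k^{O(k)}\cdot n^{O(1)}$, and Sheng
and Xiao \cite{sx} gave a polynomial kernel.

This note reproves both results of \cite{ccf}.  As in that paper, the
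algorithm is deterministic, allows integer weights, and finds a cut
whenever there is one.

\begin{theorem}\label{thm:main}
  There is a $1.84^k\cdot n^{O(1)}$-time algorithm for
  \textsc{multiterminal cut}.
\end{theorem}

\begin{theorem}\label{thm:p}
  With $p$ terminals, $1.84^{(p-2)k/(p-1)}\cdot n^{O(1)}$ time
  suffices.  For three terminals this is at most $1.36^k\cdot
  n^{O(1)}$.
\end{theorem}

What holds Xiao's branching at base $2$ are the sets whose addition to
a terminal raises the size of its isolating cut by exactly one.  Cao
et al.\ shrink each such set to a vertex, remove several kinds of
degenerate vertices and edges, and distinguish cases by the weights
around a neighbor of a terminal.  Since deleting a heavy edge at one
terminal may make another terminal cheaper to isolate, they also have
to determine how many terminals can be affected, by how much, and when
the worst case occurs (Lemmas~2.4 and~4.1 of \cite{ccf}).

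Two observations let us do without this.  First, if such a set does
not go with its terminal, then it may be assumed to go with \emph{all}
of its other neighbors.  Second, we can branch on a \emph{largest}
such set, over all terminals.  Once it is merged with those neighbors,
it is too large to lie in a cheap isolating cut.  As a result, no
branch of our algorithm makes a second terminal cheaper to isolate.
The two lemmas just mentioned are no longer needed.  Neither are the
shrinking step and the separate rules for vertices of small degree,
vertices adjacent only to terminals, vertices balanced between two
terminals, and edges between terminals.

The other ingredients are known.  The measure is Xiao's.  The
reduction rule is due to Dahlhaus et al.\ for terminals, and to
Henzinger, Noe, and Schulz \cite{hns} for other vertices.  Our
Lemma~\ref{lem:close} strengthens Lemma~3.2 of \cite{ccf}, which keeps
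only the set itself together, and it uses the same connectivity and
exchange arguments.  Our three-way branch is case~2b of \cite{ccf},
applied to a set instead of a vertex.  We prove all that we use,
except for two textbook facts on cuts.

\section{Preliminaries}

We write $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$, and
drop the braces around a single vertex or edge.  Let $G=(V,E)$ be an
undirected graph on $n$ vertices, and let $T\subseteq V$ be a set of
$p\ge 3$ \emph{terminals}; two terminals need only an ordinary minimum
cut.  A \emph{multiterminal cut} is a partition of $V$ with exactly
one terminal in each part.  An edge \emph{crosses} if its ends are in
different parts, and the \emph{size} of the partition is the total
weight of the crossing edges.

\medskip
\noindent\fbox{\parbox{0.96\linewidth}{
\textsc{multiterminal cut}

\begin{tabularx}{\linewidth}{rX}
  \textit{Input:} & a graph $G$ with positive integer edge weights,
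  terminals $T$, and an integer $k\ge 0$.\\
  \textit{Task:} & find a \emph{solution}, that is, a multiterminal cut
  of size at most $k$, or answer ``NO'' if there is none.
\end{tabularx}}}
\medskip

We replace every edge of weight $c$ by $\min\{c,k+1\}$ parallel edges
of weight one.  This does not change the solutions, so from now on $G$
is an unweighted multigraph with at most $(k+1)n^2$ edges.

For disjoint vertex sets $X$ and $Y$, let $w(X,Y)$ be the number of
edges between them, and let $d(X)=w(X,V\setminus X)$.  The function
$d$ is submodular:
\[
  d(X\cup Y)+d(X\cap Y)\le d(X)+d(Y)\qquad\text{for all }X,Y\subseteq V.
\]
For disjoint nonempty sets $S,S'\subseteq V$, an \emph{$(S,S')$-cut}
is a set $X$ with $S\subseteq X\subseteq V\setminus S'$, and its
\emph{size} is $d(X)$.  Throughout, ``minimum'' refers to this size,
and ``largest'' to the number of vertices.

\begin{theorem}[Ford and Fulkerson \cite{ff}]\label{thm:ff}
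  The largest minimum $(S,S')$-cut contains every minimum
  $(S,S')$-cut, and it can be computed in polynomial time.
\end{theorem}

An \emph{isolating cut} for a vertex $v$, terminal or not, is a
$(v,T-v)$-cut.  Let $\lambda(v)$ be the minimum size of such a cut,
and put
\[
  h=\sum_{t\in T}\lambda(t),\qquad m=2k-h.
\]
We call $m$ the \emph{measure}.  Each part of a multiterminal cut is
an isolating cut for its terminal, and each crossing edge leaves two
parts.  Every multiterminal cut therefore has size at least $h/2$, and
there is no solution when $m<0$.

The next lemma is the exchange argument of Dahlhaus et
al.~\cite{dahlhaus}.

\begin{lemma}\label{lem:exchange}
  Let $A$ be a part of a minimum multiterminal cut, and let $X$ be an
  isolating cut for a vertex of $A$.  If $d(X)\le d(X\cap A)$, then
  moving all of $X$ into $A$ gives a minimum multiterminal cut.
\end{lemma}
\begin{proof}
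  No terminal changes its part.  The size of the partition is $d(A)$
  plus the number of crossing edges with no end in $A$.  The move
  cannot increase the second term.  It does not increase the first,
  because $d(A\cup X)\le d(A)+d(X)-d(X\cap A)\le d(A)$.
\end{proof}

\section{Sets close to a terminal}

Call an instance \emph{reduced} if, for every vertex $v$, the only
minimum isolating cut for $v$ is $\{v\}$.  In this section the
instance is reduced.  Thus $\lambda(v)=d(v)$, and for every nonempty
set $Z$ of non-terminals and every vertex $v\notin Z$,
\begin{equation}\label{eq:one}
  d(Z+v)-d(v)\;=\;d(Z)-2w(v,Z)\;\ge\;1.
\end{equation}

\begin{definition}
  A set $Y$ of non-terminals is \emph{close} to a terminal $t$ if
  $d(Y+t)=d(t)+1$.  The edges between $Y$ and $V\setminus(Y+t)$ are
  then its \emph{outer edges}, and their ends outside $Y$ are its
  \emph{outer neighbors}.
\end{definition}

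By the identity in \eqref{eq:one}, a close set that has $a$ edges to
its terminal has exactly $a+1$ outer edges.

\begin{lemma}\label{lem:close}
  Let $Y$ be close to $t$, and let $U$ be its set of outer neighbors.
  Then $|U|\ge 2$, and there is a minimum multiterminal cut in which
  either
  \begin{enumerate}
  \item[(i)] $Y$ lies in the part of $t$, or
  \item[(ii)] $Y\cup U$ lies in a single part, different from that of $t$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $a=w(t,Y)$.  If all $a+1$ outer edges ended at one vertex $u$,
  then $d(Y)-2w(u,Y)=-1$, contrary to \eqref{eq:one}.  Hence $|U|\ge
  2$.  Moreover, $G[Y]$ is connected, because by \eqref{eq:one} each
  of its components contributes at least $1$ to $d(Y)-2w(t,Y)=1$.

  Take a minimum multiterminal cut, and let $A$ be the part of $t$.
  If $A$ meets $Y$, then \eqref{eq:one} gives $d((Y+t)\cap A)\ge
  d(t)+1=d(Y+t)$, and Lemma~\ref{lem:exchange} yields~(i).  Otherwise
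  the $a$ edges between $t$ and $Y$ all cross.  If no other edge with
  an end in $Y$ crosses, then (ii) holds, as $G[Y]$ is connected.  If
  another one does, move $Y$ into $A$.  Of the edges with an end in
  $Y$, at least $a+1$ crossed before the move, and only the $a+1$
  outer edges can cross after it.  So the new partition is minimum and
  satisfies~(i).
\end{proof}

Let $\ell$ be the maximum number of vertices in a set that is close to
some terminal, with $\ell=0$ if there is no such set.  By
\eqref{eq:one} and the definition of $\ell$, every terminal $s$ and
every set $Z$ of non-terminals satisfy
\begin{equation}\label{eq:two}
  d(Z+s)\ge d(s)+2\qquad\text{whenever }|Z|>\ell.
\end{equation}
A largest close set, if there is any, can be found in polynomial time.
Indeed, if $Y$ is close to $t$ and $v\in Y$, then $Y+t$ is a minimum
$(\{t,v\},T-t)$-cut by \eqref{eq:one}.  By Theorem~\ref{thm:ff}, it
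suffices to inspect the largest minimum such cut for each terminal $t$
and each non-terminal $v$.

\section{The algorithm}

All recursive calls have the same form.  For a set $D$ of edges and a
set $M$ of vertices, the \emph{branch} $\langle D,M\rangle$ is the
instance obtained by deleting $D$, decreasing $k$ by $|D|$, and, if
$M\ne\emptyset$, merging $M$ into one vertex.  Merging keeps parallel
edges and discards loops.  If $M$ contains a terminal, the new vertex
takes its place.  If $M$ contains two or more terminals, the branch is
skipped.

The multiterminal cuts of the branch are those of $G$ that do not
split $M$.  Restoring $D$ adds at most $|D|$ to the size, so a
solution of the branch is a solution of the given instance.
Conversely, say that a multiterminal cut of $G$ \emph{fits} $\langle
D,M\rangle$ if it does not split $M$ and all edges of $D$ cross.  If a
solution fits a branch, then that branch is not skipped, and the same
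partition solves it.

The algorithm is given in Figure~\ref{fig:alg}.  Step~2 is the basic
branching of \cite{cll,xiao}.

\begin{figure}[ht]
\centering
\fbox{\parbox{0.96\linewidth}{\small
{\bf Algorithm cut$(G,T,k)$}

Carry out the first step that applies.  In steps 1--4, solve the listed
branches recursively; return a solution if one of them has a solution,
and ``NO'' otherwise.

\medskip
\begin{tabularx}{\linewidth}{@{}lXr@{}}
0 & {\bf if} $m<0$, return ``NO''; {\bf else if} $V=T$, return the
    partition into singletons. & \\[4pt]
1 & {\bf if} some vertex $v$ has a minimum isolating cut $X\ne\{v\}$: & \\
  & \qquad $\langle\emptyset,X\rangle$. & $(0)$\\[4pt]
2 & {\bf if} no set is close to a terminal, take an edge $e=tv$ with
    $t\in T$, $v\notin T$: & \\
  & \qquad $\langle e,\emptyset\rangle$, \quad
    $\langle\emptyset,\{t,v\}\rangle$. & $(1,2)$\\[4pt]
  & \emph{For steps 3 and 4, choose a terminal $t$ and a set $Y$ close
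    to $t$ with $|Y|=\ell$.  Let $U$ be the set of outer neighbors of
    $Y$.} & \\[4pt]
3 & {\bf if} there are two distinct edges $e,e'$ between $t$ and $Y$: & \\
  & \qquad $\langle\emptyset,Y+t\rangle$, \quad
    $\langle\{e,e'\},Y\cup U\rangle$. & $(1,2)$\\[4pt]
4 & {\bf else} let $e$ be the edge between $t$ and $Y$; write
    $U=\{u_1,u_2\}$, with $u_1\notin T$ if possible; let $f$ be the
    edge between $Y$ and $u_1$: & \\
  & \qquad $\langle e,\emptyset\rangle$, \quad
    $\langle\emptyset,Y+t+u_1\rangle$, \quad
    $\langle f,Y+t+u_2\rangle$. & $(1,2,3)$
\end{tabularx}}}
\caption{The algorithm.  The numbers on the right are lower bounds on
  the decrease of $m$ in the respective branches.}
\label{fig:alg}
\end{figure}

The steps are well defined, since the instance is reduced in steps
2--4.  The edge in step~2 exists because $d(V\setminus T)\ge 1$ by
\eqref{eq:one}.  In step~4, Lemma~\ref{lem:close} gives $2\le|U|\le
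w(t,Y)+1\le 2$, so exactly three edges leave $Y$, one to each of $t$,
$u_1$, and $u_2$.

Let $\rho=1.839\ldots<1.84$ be the positive solution of
$\rho^{-1}+\rho^{-2}+\rho^{-3}=1$.

\begin{theorem}\label{thm:measure}
  Algorithm {\bf cut} is correct, and on an instance of measure $m\ge
  0$ it takes $\rho^{m}\cdot(n+k)^{O(1)}$ time.
\end{theorem}
\begin{proof}
  \emph{Correctness.}  There is no solution when $m<0$.  When $m\ge0$
  and $V=T$, the partition into singletons has size $h/2\le k$.  For
  each of the other steps, it suffices to show that some minimum
  multiterminal cut fits one of the branches.

  In step~1, let $A$ be the part of $v$ in a minimum multiterminal
  cut.  Then $X\cap A$ is an isolating cut for $v$, so $d(X)\le
  d(X\cap A)$ and Lemma~\ref{lem:exchange} applies.  In step~2, the
  edge $e$ either crosses or does not.  In step~3, outcomes (i) and
  (ii) of Lemma~\ref{lem:close} fit the first and the second branch,
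  respectively.

  In step~4, outcome (ii) fits the first branch.  In outcome (i), let
  $A$ be the part containing $Y+t$.  The partition fits the second
  branch if $u_1\in A$, and the third if $u_1\notin A$ and $u_2\in A$.
  If neither vertex is in $A$, then two of the three edges leaving $Y$
  cross.  Move $Y$ to the part of $u_1$.  Now $f$ does not cross, so
  the size has not increased, and $e$ does cross, so the partition
  fits the first branch.

  \medskip
  \emph{The measure.}  We check the numbers in Figure~\ref{fig:alg}.
  The isolating cuts for a terminal in $\langle D,M\rangle$ are its
  isolating cuts in $G$ that do not split $M$, and each loses just the
  edges of $D$ that leave it.  Hence the value $\lambda(s)$ of a
  terminal $s$ drops by at most $|D|$.  In particular, $m$ does not
  increase in step~1.  In steps 2--4, if $D$ is a single edge not
  incident to $s$, then $\lambda(s)$ does not drop at all: the cut
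  $\{s\}$ is unaffected, and every other isolating cut for $s$ had
  size at least $d(s)+1$.
  \begin{itemize}
  \item In $\langle e,\emptyset\rangle$, the term $2k$ drops by $2$,
    and only $\lambda(t)$ can drop, by at most $1$.  So $m$ decreases
    by at least $1$.
  \item In $\langle\emptyset,Y+t\rangle$, the value $\lambda(t)$ rises
    by at least $1$, by \eqref{eq:one}.  In
    $\langle\emptyset,\{t,v\}\rangle$, where $\ell=0$, and in
    $\langle\emptyset,Y+t+u_1\rangle$, it rises by at least $2$, by
    \eqref{eq:two}.
  \item If $\langle f,Y+t+u_2\rangle$ is not skipped, then $u_2\notin
    T$, and hence $u_1\notin T$.  Thus $f$ is incident to no terminal,
    and no $\lambda(s)$ drops.  By \eqref{eq:two}, $\lambda(t)$ rises
    by at least $2-1=1$.  As $2k$ drops by $2$, the measure decreases
    by at least $3$.
  \item In $\langle\{e,e'\},Y\cup U\rangle$, consider an isolating cut
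    $Z+s$ for a terminal $s\ne t$, where $Z\subseteq V\setminus T$.
    If it avoids $Y\cup U$, it loses no edge.  If it contains $Y\cup
    U$, then $|Z|\ge|Y|+|U|-1>\ell$, so by \eqref{eq:two} it has size
    at least $d(s)$ even after losing two edges.  Thus only
    $\lambda(t)$ can drop, by at most $2$.  As $2k$ drops by $4$, the
    measure decreases by at least $2$.
  \end{itemize}

  \emph{The running time.}  Every branch decreases $n+k$, and a call
  with $k<0$ stops in step~0, so the search tree has depth at most
  $n+k$.  By induction on its height, a call of measure $m\ge0$
  produces at most $\rho^{m+3}$ leaves.  Indeed, a branch that
  decreases the measure by at least $j\in\{0,1,2,3\}$ contributes at
  most $\rho^{m+3-j}$ leaves; this also holds if its measure is
  negative, as it is then a single leaf.  By the choice of $\rho$, the
  contributions in each step add up to at most $\rho^{m+3}$.  Finally,
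  the work at a node consists of $O(n^2)$ applications of
  Theorem~\ref{thm:ff} and the construction of the branches, and takes
  $(n+k)^{O(1)}$ time.
\end{proof}

It remains to bound the initial measure.  As in \cite{xiao,ccf}, this
is done with the approximation algorithm of \cite{dahlhaus}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:p}]
  Compute a minimum isolating cut for each terminal, and discard one
  of greatest size.  At most $(1-1/p)h$ edges leave the other $p-1$
  cuts, and without these edges no two terminals are connected.
  Grouping the resulting components gives a multiterminal cut of size
  at most $(1-1/p)h$.  We return it if $(1-1/p)h\le k$.  Otherwise
  \[
    m=2k-h<\frac{p-2}{p-1}\,k,
  \]
  and by Theorem~\ref{thm:measure}, algorithm {\bf cut} solves the
  instance in $\rho^{(p-2)k/(p-1)}\cdot(n+k)^{O(1)}$ time.  Since
  $\rho<1.84$ and $(p-2)/(p-1)\ge 1/2$, replacing $\rho$ by $1.84$
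  absorbs the factor polynomial in $k$.  The running time is therefore
  $1.84^{(p-2)k/(p-1)}\cdot n^{O(1)}$.  This is at most $1.84^k\cdot
  n^{O(1)}$ for every $p$, and at most $1.36^k\cdot n^{O(1)}$ for
  $p=3$, because $1.84<1.36^2$.
\end{proof}

\end{document}
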